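# Generalized fusible numbers: exact order types and the gap between analytic and smooth functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bufetov, Nivasch and Pakhomov proved that $(x_1+\dots+x_n+1)/n$ generates a well-ordered set of type $\varphi_{n-1}(0)$, and that no $n$-ary affine function generates a larger type from $0$. We extend the upper bound to all real analytic and all o-minimal monotone functions. For finite families of such functions we prove the sharp bound $\varphi_{n-1}(\omega)$. A general matching lower bound gives, in particular, the exact order type for every monotone affine function. In contrast, for each $n\ge3$ some $C^\infty$ function attains the largest order type allowed by Kruskal's theorem. We also answer their question on the decidability of membership.

## 1. Introduction

A function $g:\mathbb R^n\to\mathbb R$, $n\ge1$, is *monotone* if it is nondecreasing in each variable. Throughout, $G$ is a finite set of monotone functions and $P\subset\mathbb R$ is finite and nonempty. Let $F(G,P)$ be the least set $F\supseteq P$ such that
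$$g\in G,\quad x_1,\dots,x_n\in F,\quad g(x_1,\dots,x_n)>\max_i x_i\quad\Longrightarrow\quad g(x_1,\dots,x_n)\in F.$$
Put $F(g)=F(\{g\},\{0\})$ and $\dot g(x)=g(x,\dots,x)$.

As usual, $\varphi_0(\beta)=\omega^\beta$ and $\varphi_{m+1}$ enumerates the fixed points of $\varphi_m$. Let $\Lambda_n=\varphi(1,0,\dots,0)$, with $n$ zeros. Thus $\Lambda_2=\Gamma_0$, and $\sup_n\Lambda_n$ is the small Veblen ordinal.

### Previous results

Erickson's fusible numbers $F((x+y+1)/2)$ have order type $\varepsilon_0$, by work of Xu [Xu] and of Erickson, Nivasch and Xu [ENX]. Friedman [Fr] observed that $F(G,P)$ is always well-ordered, by Kruskal's theorem. Schmidt's bounds [Sch] give (see [BNP, §1])
$$\operatorname{ot}F(g)\le\Lambda_n\qquad\text{for every monotone $g$ of arity } n\ge3.\tag{1}$$

The strongest further results I know of are those of Bufetov, Nivasch and Pakhomov [BNP]:

- $\operatorname{ot}F((x_1+\dots+x_n+1)/n)=\varphi_{n-1}(0)$ for $n\ge2$.
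- $\operatorname{ot}F(g)\le\varphi_{n-1}(0)$ for a single affine $g$ of arity $n\ge2$. The proof uses an ordinal-theoretic "tameness" hypothesis, which they verify for affine functions.
- For each $n\ge3$, some continuous $g$ attains (1).
- For affine $g$, membership in the closure of $F(\{g\},P)$ is decidable.

They ask whether natural functions can yield $\Gamma_0$ or approach the small Veblen ordinal, and whether membership in $F(\{g\},P)$ itself is decidable. Nivasch and Shiboli [NS] later proved ordinal upper bounds for a related class of recursive algorithms.

### New results

Call $g$ *definable* if it is definable, with parameters, in an o-minimal expansion of the real field. Call it *locally definable* if its restriction to each compact box is definable. Semialgebraic functions and functions definable from $\exp$ are definable [W]. Every composition of constants, $+$, $\times$, $\exp$, $\sin$, $\max$ and $\lfloor\cdot\rfloor$ is locally definable [vdD].

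**Theorem 1.** *Let $n\ge2$. Suppose that each $g\in G$ has arity at most $n$ and is real analytic or locally definable.*

*(a) We have $\operatorname{ot}F(G,P)\le\varphi_{n-1}(\omega)$. Equality is attained by a pair of analytic functions.*

*(b) If each $g\in G$ is definable, then $\operatorname{ot}F(G,P)<\varphi_{n-1}(\omega)$. This bound is optimal even for affine functions.*

*(c) If $|G|=|P|=1$, then $\operatorname{ot}F(G,P)\le\varphi_{n-1}(0)$.*

So no finite family of such functions, of any arity, reaches $\varphi_\omega(0)$, let alone $\Gamma_0$. The next theorem shows that the value $\varphi_{n-1}(0)$ does not depend on the special form of $(x_1+\dots+x_n+1)/n$.

**Theorem 2.** *Let $g:\mathbb R^n\to\mathbb R$, $n\ge2$, be continuous and strictly increasing in each variable, with $\dot g(0)>0$. Suppose that one of the following holds:*

- *$\dot g(x)\le x$ for some $x>0$;*
- *for every $y\ge0$ there is $x>y$ with $g(x,\dots,x,y)\le x$.*

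*Then $\operatorname{ot}F(g)$ is a value of $\varphi_{n-1}$. If $g$ is also analytic or locally definable, then $\operatorname{ot}F(g)=\varphi_{n-1}(0)$.*

For example, $1+\arctan(x_1+\dots+x_n)$ generates a bounded set of type exactly $\varphi_{n-1}(0)$.

Now let $g=c_1x_1+\dots+c_nx_n+b$ be monotone and nonconstant. Deleting variables with coefficient zero does not change the generated set, so assume that all $c_i>0$. Define:

- $d(g)$ to be the largest $k\in\{0,\dots,n-1\}$ such that the $k$ smallest coefficients have sum less than $1$;
- $\zeta(g)=b/(1-\sum c_i)$ if $\sum c_i<1$, and $\zeta(g)=\infty$ otherwise.

**Theorem 3.** *(a) Let $g$ be affine as above, $d=d(g)$, and $k=|\{p\in P:p\ge\zeta(g)\}|$. If $\dot g(p)\le p$ for all $p\in P$, then $F(\{g\},P)=P$. Otherwise*
$$\operatorname{ot}F(\{g\},P)=\begin{cases}\omega+k,&d=0,\\ \varphi_d(0)+k,&d\ge1.\end{cases}$$

*(b) Let $G$ consist of such affine functions, all with positive constant term. Let $\zeta_1<\dots<\zeta_L$ be the distinct values of $\zeta$ on $G$, and let $d_j=\max\{d(g):g\in G,\ \zeta(g)=\zeta_j\}$. Put $\alpha_0=0$, and let $\alpha_j$ be the least value of $\varphi_{d_j}$ greater than $\alpha_{j-1}$. If $d_L\ge1$, then $\operatorname{ot}F(G,\{0\})=\alpha_L$.*

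The term $k$ is a small correction to [BNP, Theorem 1.2], which is stated for every finite $P$ but proved for $P=\{0\}$. For instance, $(x+y+1)/3$ with $P=\{0,1\}$ gives $\varepsilon_0+1$.

Analyticity in Theorem 1 cannot be weakened to smoothness.

**Theorem 4.** *For every $n\ge3$ there is a monotone $C^\infty$ function $g:\mathbb R^n\to\mathbb R$ with $\operatorname{ot}F(g)=\Lambda_n$.*

**Theorem 5.** *If $g$ is monotone and affine with rational coefficients and $P\subset\mathbb Q$, then $F(\{g\},P)$ is a decidable subset of $\mathbb Q$.*

Two ideas come from [BNP, §§5–6]: counting how many arguments lie in a given interval, and climbing the Veblen hierarchy through fixed points of diagonal maps. The main new steps are Propositions 8 and 9 and Lemma 12.

## 2. Preliminaries

Put $\theta_0(\beta)=\omega^{\omega^\beta}$, and $\theta_m=\varphi_m$ for $m\ge1$. Each $\theta_m$ is normal, and $\theta_{m+1}$ enumerates its fixed points. The values of $\theta_0$ are limit ordinals closed under the natural sum and natural product.

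For a well partial order (wpo) $W$, let $\ell(W)$ be the maximal order type of a linear extension. We use the following standard facts; see de Jongh and Parikh [dJP].

- Every sequence in $W$ has a nondecreasing subsequence.
- A monotone image of $W$ in $\mathbb R$ has order type at most $\ell(W)$.
- $\ell(\{v\in W:v\not\ge w\})<\ell(W)$ for every $w\in W$.
- $\ell$ takes disjoint unions to natural sums and products to natural products.

The last fact gives:

$(\ast)$ If $\kappa$ is a value of $\theta_0$, and $W$ is a finite disjoint union of finite products of well-orders of type less than $\kappa$, then $\ell(W)<\kappa$.

For a nondecreasing $h:\mathbb R\to\mathbb R$, let
$$U(h)=\{y:\ h(x)>y\text{ for some }x<y\}$$
be the set of points that $h$ jumps over.

Let $S$ be a nonempty set of argument positions of $g$, and let $p$ be a tuple of values for the other positions. The tuple $p$ may be empty. Write $g_{S,p}(x)$ for the result of putting $x$ in all positions of $S$ and $p$ in the rest.

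Call a monotone $g$ *non-oscillating* if the following holds. For every $S$, every bounded coordinatewise nondecreasing sequence $(p_j)$, and every $z\in\mathbb R$, some interval $(z-\varepsilon,z)$ is either contained in or disjoint from $\bigcup_jU(g_{S,p_j})$.

**Lemma 6.** *A monotone function that is analytic or locally definable is non-oscillating.*

*Proof.* Let $U=\bigcup_jU(g_{S,p_j})$. If $g$ is analytic and $p=\lim p_j$, then continuity and monotonicity give $U=\{y:g_{S,p}(y)>y\}$. The function $g_{S,p}(y)-y$ vanishes identically or has isolated zeros, which suffices.

Suppose $g$ is locally definable. Let $J=\{q:p_0\le q\le p_j\text{ for some }j\}$. Since $(p_j)$ is nondecreasing, $J$ is a product of bounded intervals. A point $y\in(z-1,z)$ lies in $U$ if and only if $g_{S,q}(x)>y$ for some $x\in(z-1,y)$ and $q\in J$. Hence $U\cap(z-1,z)$ is definable, so it is a finite union of intervals. ∎

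## 3. The upper bound

In this section all members of $G$ are non-oscillating, and $F=F(G,P)$.

Put $o(x)=\operatorname{ot}(F\cap(-\infty,x))$. For a limit ordinal $\lambda\le\operatorname{ot}F$, let $z_\lambda\le\infty$ be the supremum of the first $\lambda$ elements of $F$. Then $o(z_\lambda)=\lambda$, and $\lambda\mapsto z_\lambda$ is strictly increasing and continuous. Moreover, $o(x)>\lambda$ implies $z_\lambda<x$.

An *application* is a function $g\in G$ together with a tuple $\mathbf x$ of elements of $F$ such that $g(\mathbf x)>\max\mathbf x$. Its *value* is $g(\mathbf x)$.

The *width of an interval* $I$ is the largest number of positions $i$ with $x_i\in I$, over all applications with value in $I$. It is $0$ if there are no such applications. Passing to a subinterval cannot increase the width. The *width of a point* $y\in\mathbb R$ is the minimum width of $[a,y)$ over all $a<y$.

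**Lemma 7.** *Suppose that both $y$ and $[a,y)$ have width $m\ge1$. Let $Q=F\cap(-\infty,a)$. Then there are $g\in G$, a set $S$ of $m$ positions, and a nondecreasing sequence $(p_j)$ of tuples from $Q$ such that:*

*(i) $g_{S,p_j}(x)<y$ for all $j$ and all $x<y$. In particular, $y\notin\bigcup_jU(g_{S,p_j})$.*

*(ii) $\bigcup_jU(g_{S,p_j})$ contains an interval $(y-\varepsilon,y)$.*

*Proof.* For each large $j$, choose an application with its value $v_j$ and $m$ of its arguments in $[y-1/j,y)\subset[a,y)$. Since $[a,y)$ has width $m$, the other arguments form a tuple $p_j$ from $Q$. Pass to a subsequence on which the function $g$ and the set $S$ of these $m$ positions are fixed, and $(p_j)$ is nondecreasing.

Let $s_j$ and $t_j$ be the least and greatest of the arguments in positions $S$. Then
$$s_j\to y,\qquad s_j\le t_j<v_j<y,\qquad g_{S,p_j}(s_j)\le v_j\le g_{S,p_j}(t_j).$$
Given $j$ and $x<y$, take $k\ge j$ with $s_k\ge x$. Then $g_{S,p_j}(x)\le v_k<y$, which proves (i).

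Also $(t_j,v_j)\subseteq U(g_{S,p_j})$, so the union in (ii) meets every interval $(y-\varepsilon,y)$. Since $Q$ is bounded and $g$ is non-oscillating, (ii) follows. ∎

**Proposition 8.** *If $\kappa\le\operatorname{ot}F$ is a value of $\theta_m$ and $z_\kappa<\infty$, then $z_\kappa$ has width at least $m+1$.*

*Proof.* We use induction on $m$. Write $z=z_\kappa$, and suppose for a contradiction that some $[a,z)$ has width at most $m$. Let $Q=F\cap(-\infty,a)$ and $\alpha=\operatorname{ot}Q<\kappa$.

If $m=0$, every element of $F$ below $z$ belongs to $P$, to $Q$, or to the image of a finite power of $Q$ under some $g\in G$. By $(\ast)$, $o(z)<\kappa$, a contradiction.

Let $m\ge1$. Then $\theta_{m-1}(\kappa)=\kappa=\omega^\kappa$. For $\xi\le\kappa$ put
$$y_\xi=z_{\theta_{m-1}(\alpha+1+\xi)}.$$
This is a continuous, strictly increasing sequence in $(a,z]$. By the induction hypothesis, each $y_\xi$ has width at least $m$. Hence both $y_\xi$ and $[a,y_\xi)$ have width exactly $m$.

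Let $W$ be the set of triples $(g,S,(A_i)_{i\notin S})$, where $g\in G$, $S$ is a set of $m$ positions of $g$, and each $A_i$ is an initial segment of $Q$. Triples with the same $g$ and $S$ are ordered by coordinatewise inclusion; other triples are incomparable. The initial segments of $Q$ form a well-order of type $\alpha+1$, so $\ell(W)<\kappa$ by $(\ast)$.

For $w=(g,S,(A_i))$, put
$$U_w=\bigcup_{p\in\prod A_i}U(g_{S,p}).$$
Then $w\le w'$ implies $U_w\subseteq U_{w'}$.

Apply Lemma 7 to $y_\xi$, and let $A_i$ be the initial segment generated by the $i$-th coordinates of the $p_j$. Since $(p_j)$ is nondecreasing, every element of $\prod A_i$ is at most some $p_j$. We obtain $w_\xi\in W$ such that $U_{w_\xi}$ omits $y_\xi$ but contains an interval $(y_\xi-\varepsilon,y_\xi)$.

If $\xi$ is a limit, then $y_\eta\in U_{w_\xi}\setminus U_{w_\eta}$ for all sufficiently large $\eta<\xi$. Therefore
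$$w_\eta\not\ge w_\xi\quad\text{for all sufficiently large }\eta<\xi.\tag{2}$$

*Claim.* If $\sigma+\omega^\gamma\le\kappa$, and $V\subseteq W$ contains $w_\eta$ for all $\sigma<\eta\le\sigma+\omega^\gamma$, then $\ell(V)>\gamma$.

We prove this by induction on $\gamma$. For $\gamma=0$ it says that $V$ is nonempty. For $\gamma>0$, the ordinal $\xi=\sigma+\omega^\gamma$ is a limit. By (2), there is $\sigma'\in[\sigma,\xi)$ such that $V'=\{w\in V:w\not\ge w_\xi\}$ contains $w_\eta$ for all $\sigma'<\eta<\xi$. For every $\beta<\gamma$ we have $\sigma'+\omega^\beta<\xi$, and so $\ell(V')>\beta$. Thus $\ell(V)>\ell(V')\ge\gamma$, proving the claim.

Taking $\sigma=0$ and $\gamma=\kappa$ gives $\ell(W)>\kappa$, a contradiction. ∎

**Proof of the inequalities in Theorem 1.** All widths are at most $n$. If $\operatorname{ot}F>\varphi_{n-1}(k)$, then $y_k=z_{\varphi_{n-1}(k)}$ is finite, and it has width $n$ by Proposition 8. Lemma 7 then gives an $n$-ary $g\in G$ such that $\dot g(x)<y_k$ for all $x<y_k$, and such that $y_k$ is the right endpoint of a component of the open set $U(\dot g)$.

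(a) If $\operatorname{ot}F>\varphi_{n-1}(\omega)$, the points $y_k$, $k<\omega$, increase to a finite limit $z$. Infinitely many of them have the same $g$. Then no interval $(z-\varepsilon,z)$ is contained in or disjoint from $U(\dot g)$, contrary to Lemma 6.

(b) Each $U(\dot g)$ is definable, so it has finitely many components. Hence only finitely many $y_k$ can exist.

(c) Suppose $\operatorname{ot}F>\varphi_{n-1}(0)$. The only element of $P$ is below $y_0$, and the only function maps $(-\infty,y_0)^n$ into $(-\infty,y_0)$. Thus $F\subseteq(-\infty,y_0)$ and $\operatorname{ot}F=\varphi_{n-1}(0)$, a contradiction. ∎

The sharpness assertions are proved at the end of Section 5.

## 4. The lower bound

**Proposition 9.** *Let $I=[a,z)$ with $a<z\le\infty$. Let $h:I^k\to I$, $k\ge1$, be continuous and strictly increasing in each variable. Assume:*

*(A) $\dot h(x)>x$ for all $x\in I$.*

*(B) If $k\ge2$, then for each $y\in I$ there is $x\in(y,z)$ with $h(x,\dots,x,y)\le x$.*

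*Let $X\subseteq I$ be a well-ordered set that contains $a$, and contains $h(\mathbf x)$ whenever $\mathbf x\in X^k$ and $h(\mathbf x)>\max\mathbf x$. Then $X$ is cofinal in $I$, all its nonempty final segments have the same order type $\tau$, and $\tau$ is an infinite value of $\varphi_{k-1}$.*

*Remark.* Suppose $z<\infty$, and $h$ is continuous and strictly increasing on $[a,z]^k$, satisfies (A), and has $\dot h(z)=z$. Then $h$ maps $I^k$ into $I$. Condition (B) also holds, because the inequality $h(x,\dots,x,y)<x$ is true at $x=z$ and hence for nearby $x$.

*Proof.* By (A) and continuity, the iterates $\dot h^j(y)$ increase to $z$ for each $y\in I$. The map $\dot h^j$ embeds $X$ into $X\cap[\dot h^j(a),z)$. Hence $X$ is cofinal in $I$, and all its nonempty final segments have type $\tau=\operatorname{ot}X$. So $\tau$ is an infinite power of $\omega$. This settles the case $k=1$.

Let $k\ge2$, and argue by induction. For $y\in X$, put $h_y=h(\cdot,\dots,\cdot,y)$. By (A) and (B), $\dot h_y$ has a least fixed point $H(y)$ in $(y,z)$. By the Remark, the induction hypothesis applies to $h_y$ and the set
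$$X_y=X\cap[y,H(y)).$$
Thus $\tau(y)=\operatorname{ot}X_y$ is a value of $\varphi_{k-2}$. Also $\tau(y)<\tau$, because $H(y)<z$.

We show that $\tau(y)$ is strictly increasing in $y\in X$. First suppose $y<y'\le\dot h(y)$. Since $\dot h(y)=\dot h_y(y)<H(y)$, we have $y'<H(y)$. On $[y',H(y)]$ we have $\dot h_{y'}(x)>\dot h_y(x)\ge x$, so $H(y')>H(y)$.

Consequently $X\cap[y',H(y))$ is a nonempty final segment of $X_y$. It is also a proper initial segment of $X_{y'}$, since $X_{y'}$ is cofinal in $[y',H(y'))$. Therefore $\tau(y)<\tau(y')$.

For arbitrary $y<y'$ in $X$, choose $j$ with $\dot h^j(y)<y'\le\dot h^{j+1}(y)$, and apply this along the chain $y,\dot h(y),\dots,\dot h^j(y),y'$.

It follows that if $y$ is the $\beta$-th element of $X$, then $\varphi_{k-2}(\beta)\le\tau(y)<\tau$. This holds for all $\beta<\tau$, and $\tau$ is a limit. Hence $\varphi_{k-2}(\tau)=\tau$. ∎

**Proof of Theorem 2.** Let $z$ be the least positive fixed point of $\dot g$, or $\infty$ if there is none. Then $F(g)\subseteq[0,z)$, and (A) holds. Condition (B) follows from the Remark if $z<\infty$, and from the hypothesis otherwise. Apply Proposition 9. The last assertion follows from Theorem 1(c). ∎

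## 5. Affine functions and sharpness

Let $G$ consist of affine functions with positive coefficients $c_i$, and let $F=F(G,P)$. If $\dot g(p)>p$, then $p<\zeta(g)$ and
$$x<\dot g(x)<\zeta(g)\quad\text{for all }x\in[p,\zeta(g)).$$
In an application of $g$, the largest argument $p$ satisfies $\dot g(p)>p$. So every application of $g$ has value less than $\zeta(g)$.

**Lemma 10.** *(a) If $g\in G$, $p\in F$ and $\dot g(p)>p$, then $F\cap[p,\zeta(g))$ is cofinal in $[p,\zeta(g))$, and its type is an infinite value of $\varphi_{d(g)}$.*

*(b) If $y$ has width $m\ge1$, then for some $g\in G$ either $y<\zeta(g)$ and $m\le d(g)$, or $y=\zeta(g)$ and $m=d(g)+1$.*

*Proof.* (a) Let $d=d(g)$, and order the variables by increasing coefficient. Apply Proposition 9 on $[p,\zeta(g))$ to
$$h(x_1,\dots,x_d,y)=g(x_1,\dots,x_d,y,\dots,y).$$
If $\zeta(g)<\infty$, condition (B) follows from the Remark. Otherwise it follows from $c_1+\dots+c_d<1$.

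(b) Take $a<y$ such that $[a,y)$ has width $m$. Let $g,S,(p_j)$ be given by Lemma 7, and put $p=\lim p_j$. The coordinates of $p$ are at most $a$.

The affine function $g_{S,p}$ satisfies $g_{S,p}(y)\le y$, and $g_{S,p}(x)>x$ for $x$ just below $y$. So it fixes $y$ and has slope $\sum_{i\in S}c_i<1$.

If $S$ contains all positions, then $y=\zeta(g)$ and $m=d(g)+1$. Otherwise $m\le d(g)$ and $\dot g(y)>g_{S,p}(y)=y$, so $y<\zeta(g)$. ∎

**Proof of Theorem 3.** (a) If $\dot g(p)\le p$ for all $p\in P$, no application has all its arguments in $P$, so $F=P$.

Otherwise Lemma 10(a) gives $o(\zeta(g))\ge\theta_d(0)$; note that $\theta_0(0)=\omega$. If this inequality were strict, the point $z_{\theta_d(0)}<\zeta(g)$ would have width at least $d+1$ by Proposition 8. That contradicts Lemma 10(b). Finally, the only elements of $F$ that are at least $\zeta(g)$ are the $k$ elements of $P$.

(b) Put $\zeta_0=0$. By Lemma 10(a) with $p=0$, the ordinal $o(\zeta_j)$ is a value of $\varphi_{d_j}$ and exceeds $o(\zeta_{j-1})$. Hence $o(\zeta_j)\ge\alpha_j$ for all $j$.

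Equality holds for $j=0$. Suppose it holds for some $i<L$. Let $d=\max_{l>i}d_l\ge1$, and let $j>i$ be least with $d_j=d$. A value of $\varphi_d$ is a limit of values of $\varphi_{d'}$ for every $d'<d$. So $\alpha_j$ is the least value of $\varphi_d$ above $\alpha_i$.

If $o(\zeta_j)>\alpha_j$, then $z_{\alpha_j}\in(\zeta_i,\zeta_j)$ has width at least $d+1$ by Proposition 8. But by Lemma 10(b), its width is at most $d_l$ for some $l>i$, or at most $d_l+1$ for some $i<l<j$. Both numbers are at most $d$. Hence $o(\zeta_j)=\alpha_j$.

Repeating this step gives $o(\zeta_L)=\alpha_L$. Since $F\subseteq[0,\zeta_L)$, we are done. ∎

**Sharpness in Theorem 1.** For (b), take the functions $(x_1+\dots+x_n)/(2n)+j/2$ for $1\le j\le L$. By Theorem 3(b), they generate from $0$ a set of type $\varphi_{n-1}(L-1)$.

For (a), write $\bar x=(x_1+\dots+x_n)/n$. Take $P=\{0\}$ and the two functions
$$x\mapsto x+1,\qquad g(\mathbf x)=\bar x+\tfrac12\cos\bar x.$$
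For $k\ge0$, let $t_k=2\pi k+\pi/2$, and choose an integer $a_k\in[t_k-2,t_k-1]$. Then $a_k\in F$. Proposition 9 and the Remark apply to $g$ and $X_k=F\cap[a_k,t_k)$, so $\operatorname{ot}X_k$ is a value of $\varphi_{n-1}$.

Since $a_{k+1}<t_k+6<t_{k+1}$, translation by $6$ embeds a nonempty final segment of $X_k$ into a proper initial segment of $X_{k+1}$. Thus the types of the $X_k$ strictly increase, and $\operatorname{ot}F\ge\varphi_{n-1}(\omega)$. This completes the proof of Theorem 1. ∎

## 6. Smooth functions of maximal order type

Fix $n\ge3$ and put $r=n-1\ge2$. By (1), it suffices to construct a smooth monotone $g$ with $\operatorname{ot}F(g)\ge\Lambda_n$. We add small bump functions to a fixed function. Each bump carries a tuple of ordinals, which determines the values of the last $r$ variables that switch it on.

### 6.1 Ordinal bookkeeping

A *name* is an $r$-tuple of countable ordinals, or the tuple $\bot=(-1,\dots,-1)$. Names are well-ordered lexicographically, with $\bot$ least. Put
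$$\Phi_\bot(\alpha)=\alpha\cdot\omega,\qquad\Phi_\nu(\alpha)=\varphi(\nu_1,\dots,\nu_r,\alpha)\quad(\nu\ne\bot).$$

Recall the definition of the $n$-ary Veblen function [BNP, §3.2]. We have $\Phi_{\mathbf 0}(\alpha)=\omega^\alpha$. If $\nu>\mathbf0$ has last nonzero coordinate $\nu_k$, then $\Phi_\nu$ enumerates the common fixed points of the normal functions
$$\gamma\mapsto\varphi(\nu_1,\dots,\nu_{k-1},\nu',\gamma,0,\dots,0),\qquad\nu'<\nu_k.$$
Similarly, $\Lambda_n$ is the least fixed point of $\gamma\mapsto\varphi(\gamma,0,\dots,0)$, with $n$ arguments. These definitions give two facts about a countable limit ordinal $\delta$.

**(V1)** Let $\nu>\mathbf 0$ have all coordinates below $\delta$. If $\Phi_\mu(\delta)=\delta$ for every $\mu$ with $\mathbf0\le\mu<\nu$ and all coordinates below $\delta$, then $\delta$ is a value of $\Phi_\nu$.

**(V2)** If $\Phi_\mu(\delta)=\delta$ for every $\mu\ge\mathbf0$ with all coordinates below $\delta$, then $\delta\ge\Lambda_n$.

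Indeed, in each case the relevant normal functions map ordinals below $\delta$ to ordinals below $\delta$, and so they fix $\delta$.

Let $\mathcal A=\{\omega^\gamma:\omega\le\gamma<\omega_1\}$. This set is closed under every $\Phi_\nu$ and under countable suprema. Also $\omega\cdot\alpha=\alpha$ for $\alpha\in\mathcal A$. Call a pair $(\nu,\alpha)$ *admissible* in any of these cases:

- $\nu=\bot$ and $1\le\alpha<\omega_1$;
- $\nu=\mathbf0$ and $\alpha=\omega$;
- $\alpha\in\mathcal A$ and all coordinates of $\nu$ are below $\alpha$.

In every case, $\nu_i+1<\alpha$ for all $i$.

**Lemma 11.** *Let $(\nu,\alpha)$ be admissible, with $\nu\neq\bot$. There are names $\mu_\xi<\nu$ for $\xi<\alpha$, and a continuous nondecreasing sequence $(\delta_\xi)_{\xi\le\alpha}$, such that each $(\mu_\xi,\delta_\xi)$ is admissible and*
$$\delta_0=\alpha,\qquad\delta_{\xi+1}=\Phi_{\mu_\xi}(\delta_\xi),\qquad\delta_\alpha\ge\Phi_\nu(\alpha).$$

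*Proof.* If $\nu=\mathbf0$, take all $\mu_\xi=\bot$. Then $\delta_\alpha=\alpha\cdot\omega^\alpha\ge\omega^\alpha$.

Otherwise $\alpha\in\mathcal A$, so the indices split into blocks $[\omega\eta,\omega(\eta+1))$ for $\eta<\alpha$. Call $\mu<\nu$ *available* at step $\xi$ if all its coordinates are below $\delta_\xi$. Only countably many names are available at each step, and they remain available afterwards. By dovetailing, we can choose available names so that every name available at some step of a block is used infinitely often in that block. All $\delta_\xi$ then lie in $\mathcal A$.

Consider $\delta=\delta_{\omega(\eta+1)}$. It exceeds all earlier terms, because $\bot$ is used infinitely often in the block. By continuity, $\delta$ is fixed by every $\Phi_\mu$ with $\mathbf0\le\mu<\nu$ and all coordinates below $\delta$. By (V1), it is a value of $\Phi_\nu$.

These values strictly increase with $\eta$, so $\delta_{\omega(\eta+1)}\ge\Phi_\nu(\eta)$. Now take the supremum over $\eta<\alpha$. ∎

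### 6.2 Bumps and windows

Write the arguments as $(x,p)\in\mathbb R\times\mathbb R^r$. Let $s(t)=e^{-1/t}$ for $t>0$, and $s(t)=0$ otherwise. The function $s$ and all its derivatives are bounded, and $0\le s'<1$. Put
$$g_0(x,p)=x+\tfrac12s(p_1-x+1).$$

A *bump* with *interval* $(u,v)$ and *label* $t\in\mathbb R^r$ is a function
$$B(x,p)=c\,s(x-u)\,s(v-x)\prod_{i=1}^rs(p_i-t_i),\qquad c>0.$$
Its *size* is
$$\sup|\partial_xB|+\sum_{k\ge0}2^{-k}\min\bigl(1,\|B\|_{C^k(\mathbb R^n)}\bigr).$$
The size tends to $0$ as $c\to0$.

A *model* is a function $g=g_0+\sum B$, given together with a countable family of bumps of total size less than $1/2$. The sum converges absolutely in every $C^k$ norm. Hence a model is $C^\infty$, strictly increasing in $x$, and nondecreasing in $p$. Since $\dot g(x)\ge x+s(1)/2$, the well-ordered set $F(g)$ is unbounded.

Arguments of an application are smaller than its value. This gives the following locality principle.

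**(L)** Suppose a model $g'$ is obtained from a model $g$ by adding bumps with intervals in $(w,\infty)$. Then $F(g')\cap[0,w]=F(g)\cap[0,w]$. Moreover, $F(g')$ contains the value of every application of $g$ whose arguments are all at most $w$.

Let $e(\xi)$ be the $\xi$-th element of $F(g)$, so that $e(0)=0$. Put $e(-1)=-1$ and $e(\nu)=(e(\nu_1),\dots,e(\nu_r))$. The function $e$ depends on the model, but in the constructions below (L) ensures that its values do not change once they have been used.

For admissible $(\nu,\alpha)$, a bounded interval $(u,v)$ is a *$(\nu,\alpha)$-window* for $g$ if:

- **(W1)** $\operatorname{ot}(F(g)\cap[0,u])\ge\alpha$ and $e(\nu_1+1)\le u-1$;
- **(W2)** $(u,v)$ contains a point of $F(g)$;
- **(W3)** every bump of $g$ whose interval meets $(u,v)$ has a label $e(\mu)$, where $\mu>\nu$ and all $e(\mu_i)\le u$.

**Lemma 12.** *Let $(u,v)$ be a $(\nu,\alpha)$-window for a model $g$. By adding bumps with intervals in $(u,v)$ and of arbitrarily small total size, one can obtain a model $g'$ with*
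$$\operatorname{ot}(F(g')\cap[0,v))\ge\Phi_\nu(\alpha).$$

*Proof.* We use transfinite induction on $\nu$. Fix a bound $\varepsilon$ for the total size to be added, small enough that all functions below are models.

Choose $a\in F(g)\cap(u,v)$. Since $a>0$, it is the value of an application. Increase $u$, keeping $u<a$, until all arguments of that application are at most $u$. The window conditions still hold, and by (L) the point $a$ survives all additions. Let $Y=F(g)\cap[0,u]$, which has type at least $\alpha$.

Put
$$q=(e(\nu_1+1),\dots,e(\nu_r+1))\in Y^r,\qquad\hat y=(0,\dots,0,y)\in\mathbb R^r.$$
The first coordinate of $\hat y$ is $0$, because $r\ge2$. We claim that
$$g(x,q)=g(x,\hat y)=x\qquad\text{for all }x\in[u,v],\ y\in\mathbb R.\tag{3}$$
The term $s(p_1-x+1)$ vanishes by (W1). Bumps whose intervals miss $(u,v)$ vanish for $x\in[u,v]$. Any other bump has label $e(\mu)$ with $\mu>\nu$. It vanishes at $q$ because $\mu_i\ge\nu_i+1$ for some $i$. It vanishes at $\hat y$ because $e(\mu_1)\ge0$. This proves (3).

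*Case $\nu=\bot$.* Add one bump of size at most $\varepsilon$, with interval $(u,v)$ and label $e(\bot)$.

By (3), the map $y\mapsto g'(a,\hat y)$ is strictly increasing on $[0,u]$. Its values are greater than $a$ and less than $g'(v,\hat y)=v$. Thus $F(g')$ contains a copy of $Y$ inside a compact subinterval of $(a,v)$.

The map $T(x)=g'(x,\hat0)$ is continuous and strictly increasing, and $x<T(x)<v$ on $(u,v)$. It maps $F(g')\cap(u,v)$ into itself. Its iterates move the copy of $Y$ into compact subintervals arbitrarily close to $v$. So $F(g')\cap(u,v)$ contains $\omega$ successive copies of $Y$, and its type is at least $\alpha\cdot\omega$.

*Case $\nu\ne\bot$.* Here $\alpha$ is a limit ordinal. We first copy $Y$ into the window, and then move the copy beyond the bump that produced it.

Add a bump $B_1$ with interval $(u,v)$ and label $e(\nu)$. Put $w=a+B_1(a,q)$. We have $w>a$, since $q_i>e(\nu_i)$ for all $i$. By (3), $w=(g+B_1)(a,q)<(g+B_1)(v,q)=v$.

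Next add a bump $B_2$ with interval $(u,w)$ and label $e(\bot)$. Take both bumps of size at most $\varepsilon/4$, and let $g_1=g+B_1+B_2$. For $y\in Y$ put
$$y'=g_1(a,\hat y),\qquad y''=g_1(y',q).$$

The bump $B_1$ vanishes when $p=\hat y$. Hence $y'=a+B_2(a,\hat y)$ is strictly increasing in $y$, and
$$a<y'<g_1(w,\hat y)=w.$$
Therefore $y''$ is strictly increasing in $y$, and
$$w\le g_1(a,q)<y''<g_1(v,q)=v.$$
Both steps are applications with all arguments at most $w$. We thus obtain an increasing sequence $(x_\xi)_{\xi<\alpha}$ in $F(g_1)\cap(w,v)$. By (L), these points survive any addition of bumps with intervals in $(w,v)$.

For $\xi<\alpha$ put
$$u_\xi=\tfrac12(x_\xi+x_{\xi+1}),\qquad v_\xi=\tfrac12(x_{\xi+1}+x_{\xi+2}).$$
The intervals $(u_\xi,v_\xi)\subset(w,v)$ are disjoint and arranged from left to right.

Take $\mu_\xi$ and $\delta_\xi$ from Lemma 11. Since $\alpha$ is countable, we can choose $\varepsilon_\xi>0$ with $\sum_{\xi<\alpha}\varepsilon_\xi\le\varepsilon/2$. We treat the intervals in order. At stage $\xi$ we add bumps inside $(u_\xi,v_\xi)$, of total size at most $\varepsilon_\xi$, so that the generated set has type at least $\delta_{\xi+1}$ below $v_\xi$. At limit stages we keep all bumps added so far.

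Since $\mu_\xi<\nu$, the induction hypothesis allows stage $\xi$, provided that $(u_\xi,v_\xi)$ is a $(\mu_\xi,\delta_\xi)$-window for the current model. We check the three conditions.

- (W1): By (L), the set $Y$ and the results of earlier stages persist. So the type up to $u_\xi$ is at least $\delta_\xi$, including when $\xi$ is a limit. The first coordinate of $\mu_\xi$ is at most $\nu_1$, which gives the second part of (W1).
- (W2): The interval contains $x_{\xi+1}$.
- (W3): The intervals of $B_2$ and of the bumps from earlier stages miss $(u_\xi,v_\xi)$. The only bumps that can meet it are $B_1$ and bumps of $g$. Those that do have labels $e(\mu)$ with $\mu\ge\nu>\mu_\xi$ and all $e(\mu_i)\le u$.

After all stages, the type below $v$ is at least $\delta_\alpha\ge\Phi_\nu(\alpha)$. ∎

### 6.3 Proof of Theorem 4

We first choose admissible pairs $(\mu_j,\delta_j)$, $j<\omega$, with $\delta_{j+1}=\Phi_{\mu_j}(\delta_j)$. Begin with $(\bot,1)$ and $(\mathbf0,\omega)$, so that $\delta_2=\omega^\omega\in\mathcal A$. Then dovetail as in Lemma 11, so that every name with all coordinates below some $\delta_j$ is used infinitely often. By (V2), $\sup_j\delta_j\ge\Lambda_n$.

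Start with the model $g_0$ and $w_0=0$. At stage $j$, suppose that all bump intervals lie below $w_j$, and that the generated set has type at least $\delta_j$ in $[0,w_j]$. The generated set is unbounded, so it contains some $a>w_j+2$. Then $(a-1,a+1)$ is a $(\mu_j,\delta_j)$-window. Apply Lemma 12 with total size at most $2^{-j-3}$, and put $w_{j+1}=a+1$.

The bumps from all stages have total size at most $1/4$, so they define a model $g$. By (L), $\operatorname{ot}F(g)\ge\delta_j$ for every $j$. Together with (1), this gives $\operatorname{ot}F(g)=\Lambda_n$. ∎

## 7. Deciding membership

**Proof of Theorem 5.** We may assume that all coefficients $c_i$ are positive and that $\dot g(p)>p$ for some $p\in P$. Indeed, unused variables can be deleted, and in the remaining cases $F=F(\{g\},P)$ is finite.

Let $C$ be the closure of $F$. We use two results of [BNP]:

- $C$ is a well-ordered, computably enumerable set of rationals [BNP, Proposition 8.1 and §9].
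- The function $c\mapsto c^+=\min(C\cap(c,\infty))$, with $\min\emptyset=\infty$, is computable. This is the procedure Succ of [BNP, §9]; the least element of $C$ above $c$ is also the least element of $F$ above $c$.

Given a rational $t\ge\min P$, put
$$K=[\min P,t]^n,\qquad X_t=\{\mathbf x\in C^n\cap K:g(\mathbf x)=t\}.$$
We show that $X_t$ is finite and can be computed. Enumerate the following open sets:

- the set $\{\mathbf x:g(\mathbf x)\ne t\}$;
- the slabs $\{\mathbf x:c<x_i<c^+\}$, for $c\in C$ and $i\le n$;
- the boxes $O_{\mathbf x}=\prod_i(-\infty,x_i^+)$, for $\mathbf x\in X_t$.

Since $C$ is closed and well-ordered, these sets cover $K$. Whether finitely many of them cover $K$ is a sentence of linear real arithmetic, and so is decidable. By compactness, we eventually find a finite subcover.

A point $\mathbf x\in X_t$ lies in none of the sets of the first two kinds. If $\mathbf x\in O_{\mathbf x'}$, then $\mathbf x\le\mathbf x'$ coordinatewise and $g(\mathbf x)=g(\mathbf x')$, so $\mathbf x=\mathbf x'$. The boxes in the finite subcover therefore list all of $X_t$.

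Now $t\in F$ if and only if $t\in P$, or some $\mathbf x\in X_t$ with $\max\mathbf x<t$ has all its coordinates in $F$. This gives a recursive test in which each call makes finitely many calls on smaller elements of $C$. Since $C$ is well-ordered, the test terminates by König's lemma. ∎
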